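\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\usepackage{amssymb}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}

\begin{document}

\title[Defining Relations of Noncommutative Trace Algebras]
{Defining Relations of Noncommutative Trace Algebras of Matrices of Any Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C_{nd}$ and $T_{nd}$ be the pure and the mixed trace algebras of $d$
generic $n\times n$ matrices over a field of characteristic 0. Benanti and
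Drensky found defining relations of $T_{32}$. We prove, for all $n$ and $d$,
that a set of relations defines $T_{nd}$ over a polynomial algebra of central
generators if and only if their constant terms define $C_{n-1,d}$. This gives a
finite presentation of every $T_{nd}$ and an explicit minimal presentation of
$T_{3d}$, in degree $\leq 6$, for every $d$. As an application, for $n\geq 3$ the
defining relations of $C_{nd}$ have degree at most $n(n+1)(2n+1)/6$,
independently of $d$. For $n=3$ their maximal degree is exactly 12, which
confirms a conjecture of Hoge for any number of $3\times 3$ matrices.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout the paper $K$ is a field of characteristic 0 and $X_1,\ldots,X_d$ are
generic $n\times n$ matrices. The traces of their products generate the pure
trace algebra $C_{nd}$, the algebra of invariants of $d$ matrices under
simultaneous conjugation. Together with the matrices themselves they generate the
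mixed, or noncommutative, trace algebra $T_{nd}$. Razmyslov \cite{R} and Procesi
\cite{P} showed that all relations in these algebras follow from the
Cayley-Hamilton theorem. Their description uses infinitely many generators and
relations. A sharp bound for the degrees of the generators of $C_{nd}$ is the
Nagata-Higman number $N(n)$, the least $N$ such that $x^n=0$ implies
$x_1\cdots x_N=0$ in nonunitary algebras. One knows that $N(2)=3$, $N(3)=6$,
$N(4)=10$ and
\[
n(n+1)/2\leq N(n)\leq n^2,
\]
see \cite{DF, VL, Ku, R}. Kuzmin conjectured that the lower bound is exact, and
Goel \cite{G} has recently lowered the upper bound to $n^2-2$ for $n\geq 3$.

Much less is known about the relations between finitely many generators. Those
of $C_{2d}$ were given by Drensky \cite{D}, who also discusses $T_{2d}$. The
algebra $C_{32}$ has 11 generators and one relation, of degree 12, see Teranishi
\cite{T} and Aslaksen, Drensky and Sadikova \cite{ADS}. Abeasis and Pittaluga
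\cite{AP} found minimal generators of $C_{3d}$, and Benanti and Drensky
\cite{BD2} found the relations of the lowest degree, which is 7 for $d\geq3$.
Complete presentations were obtained by computer for $C_{33}$ by Hoge \cite{H}
and for $C_{42}$ by Eshmatov, Garc\'\i a-Mart\'\i nez and Turdibaev \cite{EGT}.
Let $D(n,d)$ be the largest degree in a minimal system of defining relations of
$C_{nd}$. From a theorem of Derksen \cite{De}, Hoge deduced
\[
D(n,d)\leq (d-1)n^4+(3-d)n^2-1,
\]
and he conjectured that $D(n,d)\leq n(n+1)$. For the mixed trace algebra with
$n\geq 3$ we know of presentations only in the case $T_{32}$. This algebra was
described by Le Bruyn and Van den Bergh \cite{LV}. Benanti and Drensky
\cite{BD1} gave its free generators over a polynomial algebra, its defining
relations and a Gr\"obner basis.

Our aim is to pass from the defining relations of $T_{32}$ to those of $T_{nd}$,
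for all $n$ and $d$. As in \cite{BD1}, we write $T_{nd}$ as a factor algebra of a
free algebra $S\langle x_1,\ldots,x_d\rangle$ with commuting coefficients. Our
main result, Theorem \ref{main}, says that \emph{a set of homogeneous relations
of $T_{nd}$ is a (minimal) set of defining relations if and only if their
constant terms are a (minimal) set of defining relations of $C_{n-1,d}$ as a
factor algebra of $S$}. So $T_{nd}$ is governed by the invariants of matrices of
size $n-1$, and no relations of $C_{nd}$ need to be known. We obtain a finite
presentation of every $T_{nd}$, its minimal generators as a $K$-algebra in terms
of those of $C_{n-1,d}$, and an explicit minimal presentation of $T_{3d}$ for
every $d$ (Theorem \ref{three}).

Taking traces, we return to the pure trace algebra and prove (Theorem
\ref{degree}) that
\[
2N(n)\leq D(n,d)\leq\max\{2N(n),\,D(n-1,d)+N(n)-1\},
\]
where the lower bound requires $d\geq 2N(n)$. Hence $D(3,d)=12$ for all
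$d\geq 2$, and $D(n,d)\leq n(n+1)(2n+1)/6$ for $n\geq 3$. This proves the
conjecture of Hoge for $n=3$ and shows that in general it implies the conjecture
of Kuzmin. We do not prove the conjecture of Hoge for $n\geq4$; for $n=4$ we get
21 instead of 20. Nor do we extend the free basis and the Gr\"obner basis of
\cite{BD1}.

The proofs need no computer calculations. That the constant term of the
Cayley-Hamilton identity is the fundamental trace identity of size $n-1$ is
visible in the formulas of \cite{P}. The new point is the description of the
identities without constant term in Proposition \ref{key}. A related problem, for
functional identities with arbitrary coefficients, was solved by Bre\v sar and
\v Spenko \cite{BS}. The reduction of long traces in Section 3 is in the spirit
of the trace reductions of \cite{H}.

\section{Preliminaries}

Unless otherwise stated, $n,d\geq 2$. All algebras $A$ are graded with
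$A^{(0)}=K$, and $A^+$ is the ideal of elements of positive degree. Recall that
homogeneous elements generate a graded ideal $J$ if and only if they span
$J/(A^+J+JA^+)$, and generate it minimally if and only if they form a basis of
this space. For a commutative algebra $S$ we write
$S\langle x\rangle=S\langle x_1,\ldots,x_d\rangle$, $\deg x_i=1$. We denote by
$\fn$ the ideal generated by $x_1,\ldots,x_d$ and by
\[
\varepsilon:S\langle x\rangle\to S
\]
the $S$-algebra homomorphism with kernel $\fn$. We call $\varepsilon(f)$ the
constant term of $f$.

Let $\cC$ be the polynomial algebra in the symbols $\tr(u)$, where $u$ is a
nonempty word in $x_1,\ldots,x_d$ considered up to cyclic permutation. The degree
of $\tr(u)$ is the length $|u|$. We put $\fc=\cC^+$ and
$\cT=\cC\langle x\rangle$, and we let $I_n\subset\cC$ and $J_n\subset\cT$ be the
kernels of the evaluations $\cC\to C_{nd}$ and $\cT\to T_{nd}$. Substituting
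matrices with zero last row and column, we see that $I_n\subset I_{n-1}$ and
obtain a surjection
\[
\rho:C_{nd}\to C_{n-1,d}.
\]

Let $G$ be the symmetric group on $\{0,1,\ldots,m\}$, with products read from
right to left, and let $H=S_m$ be the stabilizer of 0. To $\sigma\in G$ we assign
the monomial
\[
[\sigma]=x_{\sigma(0)}x_{\sigma^2(0)}\cdots x_{\sigma^{-1}(0)}
\prod\tr(x_ix_{\sigma(i)}\cdots x_{\sigma^{-1}(i)}),
\]
where the product runs over the cycles not containing 0, and the initial word is
empty if $\sigma(0)=0$. This identifies $KG$ and $KH$ with the spaces of elements
of $\cT$ and $\cC$, respectively, which are multilinear in $x_1,\ldots,x_m$. The
map $\varepsilon$ becomes the projection $KG\to KH$ which kills
$G\setminus H$. It is a homomorphism of $KH$-bimodules. For $m=n$ the element
\[
\chi_n(x_1,\ldots,x_n)=\sum_{\sigma\in G}\sign(\sigma)[\sigma]\in J_n
\]
is the multilinear Cayley-Hamilton identity. We shall use the following two
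results, see \cite{R, P, DF}.

\begin{theorem}[Razmyslov, Procesi]\label{RP}
{\rm (i)} The multilinear part of $J_n$ (respectively, of $I_n$) is the sum of
the minimal two-sided ideals of $KG$ (respectively, of $KH$) which correspond to
the partitions with more than $n$ parts.

{\rm (ii)} The ideal $I_{n-1}$ is generated by the elements
$\varepsilon(\chi_n(u_1,\ldots,u_n))$, where $u_1,\ldots,u_n$ are nonempty words.
\end{theorem}

We denote the space of minimal generators of $C_{nd}$ by
\[
Z_n=C_{nd}^+/(C_{nd}^+)^2=\fc/(\fc^2+I_n).
\]

\begin{theorem}\label{NH}
Let $N=N(n)$. For every word $u$ of length $\geq N$ there is an element
$u'\in\fc\cT$, homogeneous of the same degree, such that $u-u'\in J_n$. The space
$Z_n$ vanishes in degrees $>N$. If $d\geq N$, then $\tr(x_1\cdots x_N)$ is
nonzero in $Z_n$.
\end{theorem}

Let $K[z]$ be the polynomial algebra on a minimal homogeneous generating set of
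$C_{nd}$ and let $I'$ be the kernel of $K[z]\to C_{nd}$. The space of minimal
relations of $C_{nd}$ is $R_n=I'/K[z]^+I'$, and $D(n,d)$ is its largest degree
(0 if $R_n=0$). It can be computed from any system of generators.

\begin{lemma}\label{relations}
Let $P$ be a graded polynomial algebra and let $I$ be the kernel of a graded
surjection $P\to C_{nd}$. Then $R_n\cong(I\cap(P^+)^2)/P^+I$, so that there is an
exact sequence
\[
0\to R_n\to I/P^+I\to P^+/(P^+)^2\to Z_n\to 0.
\]
These identifications are compatible with graded homomorphisms $P_1\to P_2$
commuting with the maps to $C_{nd}$.
\end{lemma}

\begin{proof}
Lift the generators $z$ to $P$ and complete them by homogeneous elements
$y_j\in I$ to a basis of $P^+/(P^+)^2$. Then $P=K[z,y]$ and
$I=\sum Py_j\oplus I'$, with $I'\subset(K[z]^+)^2$. Hence
\[
I\cap(P^+)^2=\sum P^+y_j\oplus I',\quad P^+I=\sum P^+y_j\oplus K[z]^+I',
\]
and the inclusion $K[z]\subset P$ induces the isomorphism. For the last
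statement, use in $P_2$ the images of the lifts chosen in $P_1$.
\end{proof}

In particular, $R_n=(I_n\cap\fc^2)/\fc I_n$. The natural map from $\fc^2$ to
$\fc^2/\fc^3=\Sym^2(\fc/\fc^2)$ and then to $\Sym^2Z_n$ kills $\fc I_n$. We call
the induced map $R_n\to\Sym^2Z_n$ the quadratic part. A relation with nonzero
quadratic part is nonzero in $R_n$.

Finally, all these spaces are $GL_d$-modules. We write $W(\lambda)$ for the
irreducible polynomial module indexed by the partition $\lambda$. It is 0 if
$\lambda$ has more than $d$ parts. Let $s_k=s_k(x_1,\ldots,x_k)$ be the standard
polynomial, and let $w_\lambda=s_{k_1}\cdots s_{k_p}$, where $k_1,\ldots,k_p$ are
the lengths of the columns of $\lambda$.

\begin{proposition}\label{known}
{\rm (i) (\cite{AP}, see also \cite{BD2})} The module $Z_3$ is the direct sum of
the modules $W(\lambda)$ generated by $\tr(w_\lambda)$, for
\[
\lambda=(1),(2),(1^3);\quad
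(3),(2^2),(2,1^2),(3,1^2),(2^2,1),(1^5),(3^2),(3,1^3).
\]

{\rm (ii) (\cite{D}, see also \cite{DF})} One has
$Z_2\cong W(1)\oplus W(2)\oplus W(1^3)$, and $R_2$ is a homomorphic image of
$W(2,1^3)\oplus W(2^3)\oplus W(2,1^4)$.
\end{proposition}

In (ii) the module $W(2,1^3)$ consists of the relations of degree 5. The modules
$W(2^3)\oplus W(2,1^4)=\Sym^2W(1^3)$ consist of the relations which express a
product of two cubic generators as a determinant of quadratic ones.

\section{Defining relations of $T_{nd}$}

We begin with the multilinear identities. We keep the notation $G,H$ and denote
by $\fa\subset KH$ and $\fb\subset KG$ the multilinear parts of $I_n$ and $J_n$.

\begin{lemma}\label{cosets}
For $p=1,\ldots,m$, the multilinear parts of $x_pJ_n$ and $J_nx_p$ are equal to
$(0\,p)\fa$ and $\fa(0\,p)$, respectively.
\end{lemma}

\begin{proof}
The word in $[\sigma]$ starts with $x_p$ if and only if $\sigma(0)=p$, that is,
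$\sigma=(0\,p)h$ with $h\in H$. The permutation $h$ is obtained by erasing 0 from
its cycle in $\sigma$. Hence, if $[\sigma]=x_pf$, then $[h]=\tr(x_pf)$. The trace
form on matrices is nondegenerate. So, for $f$ not depending on $x_p$, we have
$f\in J_n$ if and only if $\tr(x_pf)\in I_n$. This proves the first statement.
The second is obtained in the same way from $\sigma=h(0\,p)$, which means that
$\sigma(p)=0$.
\end{proof}

\begin{proposition}\label{key}
In the algebra $\cT$ one has
\[
\varepsilon(J_n)=I_{n-1},\qquad J_n\cap\fn=\fn J_n+J_n\fn.
\]
\end{proposition}

\begin{proof}
All four spaces are defined for every $d$ and are compatible with linear
substitutions of the variables. Since $K$ has characteristic 0, it suffices to
compare their multilinear parts in $m$ variables, for each $m$.

For a partition $\mu$, let $V_\mu$ be the corresponding irreducible module of the
symmetric group and $e_\mu$ the central idempotent. By Theorem \ref{RP},
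$\fa=eKH$, where $e$ is the sum of the $e_\mu\in KH$ such that $\mu$ has more
than $n$ parts. Let $\fd$ be the multilinear part of
$\fn J_n+J_n\fn=\sum_p(x_pJ_n+J_nx_p)$. The identity and the transpositions
$(0\,p)$ represent both the left and the right cosets of $H$. Hence Lemma
\ref{cosets} gives
\[
KGe+eKG=\fa+\fd.
\]
Since $e$ is an idempotent in the ideal $\fb$, we obtain
\begin{equation}\label{peirce}
\fb=\fa+\fd+(1-e)\fb(1-e).
\end{equation}

Now $\fb=\bigoplus\operatorname{End}(V_\lambda)$, where $\lambda$ runs over the
partitions of $m+1$ with more than $n$ parts. By the branching rule,
$(1-e)V_\lambda$ is the sum of those $V_\mu$ for which $\mu$ has at most $n$
parts and is obtained from $\lambda$ by removing one box. This is possible only
if $\lambda=(\mu,1)$ and $\mu$ has exactly $n$ parts, and then
$(1-e)V_\lambda=V_\mu$. Therefore
\[
(1-e)\fb(1-e)=\bigoplus_\mu B_\mu,\qquad
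B_\mu=e_\mu e_{(\mu,1)}KGe_\mu\cong\operatorname{End}(V_\mu),
\]
where $\mu$ runs over the partitions of $m$ with exactly $n$ parts.

Both $B_\mu$ and $e_\mu KH$ are simple $KH$-bimodules, and $\varepsilon$ maps the
former into the latter. The nonzero idempotent $e_\mu e_{(\mu,1)}\in B_\mu$ has a
nonzero coefficient at the identity of $G$, as one sees from its trace in the
regular representation. So $\varepsilon(B_\mu)\neq0$, and
$\varepsilon:B_\mu\to e_\mu KH$ is an isomorphism.

Consequently $\varepsilon$ maps $\fa\oplus\bigoplus B_\mu$ isomorphically onto
the sum of all $e_\mu KH$ such that $\mu$ has at least $n$ parts. This sum is the
multilinear part of $I_{n-1}$. Since $\varepsilon(\fd)=0$, both equalities follow
from (\ref{peirce}).
\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{main}
Let $S$ be a commutative graded algebra with a graded surjection
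$\pi:S\to C_{nd}$. Put
\[
J=\Ker(S\langle x\rangle\to T_{nd}),\qquad I=\Ker(\rho\pi:S\to C_{n-1,d}),
\]
and $\fm=S\langle x\rangle^+$. Then $\varepsilon(J)=I$, and $\varepsilon$ induces
an isomorphism
\[
J/(\fm J+J\fm)\cong I/S^+I.
\]
Hence homogeneous elements of $J$ generate $J$ as a two-sided ideal if and only
if their constant terms generate $I$. The first system is minimal if and only if
the second is.
\end{theorem}

\begin{proof}
We first show that
\begin{equation}\label{overS}
\varepsilon(J)=I,\qquad J\cap\fn=\fn J+J\fn.
\end{equation}
For $S=C_{nd}$ the ideal $J$ is the image of $J_n$, and
$\varepsilon(J)=I_{n-1}/I_n=I$ by Proposition \ref{key}. If $f\in J\cap\fn$, lift
it to $\hat f\in J_n$. Then $\varepsilon(\hat f)\in I_n\subset J_n$, so
$\hat f-\varepsilon(\hat f)$ is a lift of $f$ lying in
$J_n\cap\fn=\fn J_n+J_n\fn$. This gives (\ref{overS}) for $S=C_{nd}$.

For arbitrary $S$, the ideal $J$ is the preimage of the corresponding ideal of
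$C_{nd}\langle x\rangle$. In particular it contains $\Ker\pi$, and
$\varepsilon(J)=I$ follows. By the previous case, an element of $J\cap\fn$ is
congruent modulo $\fn J+J\fn$ to an element of $\fn$ with all coefficients in
$\Ker\pi$. Such an element lies in $\fn J$. This proves (\ref{overS}).

Thus $\varepsilon$ induces a surjection $J/(\fm J+J\fm)\to I/S^+I$. If $f\in J$
and $\varepsilon(f)\in S^+I$, we can write
$\varepsilon(f)=\sum a_i\varepsilon(f_i)$ with $a_i\in S^+$, $f_i\in J$. Then
$f-\sum a_if_i\in J\cap\fn=\fn J+J\fn$, and $f\in\fm J+J\fm$. So the surjection
is injective.
\end{proof}

\begin{corollary}\label{count}
{\rm (i)} $T_{nd}/(X_1,\ldots,X_d)\cong C_{n-1,d}$.

{\rm (ii)} Let $S$ be the polynomial algebra on a minimal generating set of
$C_{nd}$. The space of minimal defining relations of the $S$-algebra $T_{nd}$ is
isomorphic, as a graded vector space, to
\[
\Ker(Z_n\to Z_{n-1})\oplus R_{n-1}.
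\]
\end{corollary}

\begin{proof}
The factor algebra in (i) is $S/\varepsilon(J)=S/I$. For (ii), combine Theorem
\ref{main} with Lemma \ref{relations} for the surjection $S\to C_{n-1,d}$.
\end{proof}

\begin{corollary}\label{finite}
Let $b\geq\max\{N(n),D(n-1,d)\}$ and let $S=K[\tr(u)\mid |u|\leq b]\subset\cC$.
Then $T_{nd}$ is the factor algebra of $S\langle x\rangle$ modulo the ordinary
two-sided ideal generated by
\begin{equation}\label{CH}
\chi_n(u_1,\ldots,u_n),\qquad u_i\ \text{nonempty words},\quad
|u_1|+\cdots+|u_n|\leq b.
\end{equation}
The ideal $J_n$ of $\cT$ is generated by $I_n$ and the elements {\rm (\ref{CH})}.
\end{corollary}

\begin{proof}
The algebra $S$ maps onto $C_{nd}$ by Theorem \ref{NH}. By Lemma
\ref{relations}, the ideal $I=I_{n-1}\cap S$ is generated in degree $\leq b$. In
these degrees $S$ coincides with $\cC$. So, by Theorem \ref{RP} (ii), $I$ is
generated by the constant terms of (\ref{CH}), and Theorem \ref{main} applies.
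The last statement follows because $\cC=S+I_n$.
\end{proof}

We finish the section by regarding $T_{nd}$ as an algebra over $K$. Choose a
minimal homogeneous generating set $z_1,\ldots,z_p,z_1',\ldots,z_q'$ of $C_{nd}$
such that the $\rho(z_i)$ generate $C_{n-1,d}$ minimally and $\rho(z_j')=0$. Let
$r_1,\ldots,r_s\in K[z]=K[z_1,\ldots,z_p]$ be minimal homogeneous defining
relations of $C_{n-1,d}$.

\begin{theorem}\label{overK}
The elements $X_1,\ldots,X_d,z_1,\ldots,z_p$ form a minimal generating set of the
$K$-algebra $T_{nd}$. There are homogeneous $g_j,h_k\in K[z]\langle x\rangle$
with zero constant terms such that $z_j'=g_j(X)$ and $r_k=h_k(X)$ in $T_{nd}$.
For any such choice,
\[
T_{nd}\cong K[z]\langle x\rangle/([g_j,x_i],\ r_k-h_k\mid
i\leq d,\ j\leq q,\ k\leq s).
\]
\end{theorem}

\begin{proof}
The ideal $(X_1,\ldots,X_d)$ is contained in $\sum KX_i+(T_{nd}^+)^2$. By
Corollary \ref{count} (i), the $X_i$ and $z_i$ span $T_{nd}^+/(T_{nd}^+)^2$. They
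are linearly independent there, because the $\rho(z_i)$ are independent in
$Z_{n-1}$ and the $X_i$ are independent elements of degree 1. This proves the
first statement.

The elements $z_j'$ and $r_k$ vanish in $C_{n-1,d}$. Hence they belong to
$(X_1,\ldots,X_d)$, and $g_j,h_k$ exist. For $S=K[z,z']$ the ideal $I$ is
generated by the $z_j'$ and the $r_k$. By Theorem \ref{main}, $J$ is generated by
the $z_j'-g_j$ and the $r_k-h_k$. When we eliminate the central variables $z_j'$,
what remains of the first relations is the condition that the $g_j$ are central.
\end{proof}

The commutator relations in Theorem \ref{overK} need not be independent.

\section{The degrees of the relations}

In this section we fix $n$ and write $N=N(n)$, $I=I_n$, $J=J_n$. We extend the
trace to a $\cC$-linear map $\cT\to\cC$ by $\tr(1)=n$. Then $\tr(J)\subset I$,
and therefore
\begin{equation}\label{small}
\tr(\fc\cT\cdot J)\subset\fc I.
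\end{equation}
The sign $\equiv$ denotes congruence modulo $\fc I$. For a word $u$ of length
$\geq N$, the element $u'$ is as in Theorem \ref{NH}.

\begin{lemma}\label{long}
Let $m>2N$ and let $L$ be the span of the elements $\tr(fv)$ of degree $m$, where
$f\in J$ is homogeneous and $v$ is a word of length $\geq N$. Then
$L\cap\fc^2\subset\fc I$.
\end{lemma}

\begin{proof}
For words $u,v$ of length $\geq N$, (\ref{small}) gives
\[
\tr(u'v)\equiv\tr(u'v')\equiv\tr(uv').
\]
Denote this class in $\cC/\fc I$ by $B(u,v)$. The first expression does not
involve $v'$ and the last does not involve $u'$. Hence $B(u,v)$ does not depend
on the choices, and $B(u,v)=B(v,u)$. Taking $(ux_i)'=u'x_i$, we obtain
\begin{equation}\label{move}
B(ux_i,v)=B(u,x_iv),\qquad |u|,|v|\geq N.
\end{equation}

Cut a cyclic word of length $m$ into two arcs $u,v$ of length $\geq N$. By
(\ref{move}) and the symmetry of $B$, moving either cut by one letter does not
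change $B(u,v)$, as long as both arcs keep length $\geq N$. Such moves bring $u$
to length $N$. Since $m>2N$, two further moves shift an arc of length $N$ by one
letter. Hence $B(u,v)$ depends on the cyclic word only.

The component $\cC^{(m)}$ is the direct sum of $\fc^2\cap\cC^{(m)}$ and the span
of the traces of the cyclic words of length $m$. We define a linear map
$\theta:\cC^{(m)}\to\cC/\fc I$ as the natural map on the first summand, and by
$\theta(\tr(uv))=B(u,v)$ on the second. If $|v|=N$ and $f\in\cT^{(m-N)}$, then
\[
\theta(\tr(fv))=\tr(fv')+\fc I.
\]
Indeed, if $f$ is a word, this is the definition. If $f\in\fc\cT$, then
$\tr(fv)\in\fc^2$, and we apply (\ref{small}) to $v-v'$.

For $f\in J$ the right-hand side is 0, again by (\ref{small}). The space $L$ is
spanned by the elements $\tr(fv)$ with $|v|=N$, because additional letters of $v$
can be absorbed in $f$. So $\theta(L)=0$. Since $\theta$ is the natural map on
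$\fc^2$, the lemma follows.
\end{proof}

The next theorem is the main result of this section.

\begin{theorem}\label{degree}
For all $n,d\geq 2$,
\[
D(n,d)\leq\max\{2N(n),\,D(n-1,d)+N(n)-1\}.
\]
If $d\geq 2N(n)$, then $D(n,d)\geq 2N(n)$.
\end{theorem}

\begin{proof}
Let $m$ be greater than the maximum and put $b=\max\{N,D(n-1,d)\}$. Then $m>2N$
and $m\geq b+N$. Every multilinear element of $I$ has the form $\tr(fx_1)$ with
$f\in J$, as in Lemma \ref{cosets}. Hence $I=\sum_i\tr(Jx_i)$. By Corollary
\ref{finite}, $I^{(m)}$ is spanned by elements $c\tr(gv)$, where $c\in\cC$ is
homogeneous, $v$ is a nonempty word, and either $g\in I$, or $g\in J$ is
homogeneous of degree $\leq b$. If $c\in\fc$ or $g\in I$, this element belongs to
$\fc I$. Otherwise $|v|=m-\deg g\geq N$, and it belongs to $L$. Thus
$I^{(m)}\subset\fc I+L$. Since $\fc I\subset\fc^2$, Lemma \ref{long} gives
$I^{(m)}\cap\fc^2\subset\fc I$. So $R_n$ vanishes in degree $m$.

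For the lower bound, consider the words
\[
u=x_1\cdots x_N,\quad v=x_{N+1}\cdots x_{2N},\quad
u_1=x_2\cdots x_{N+1},\quad v_1=x_{N+2}\cdots x_{2N}x_1.
\]
Since $\tr(uv)=\tr(u_1v_1)$, the element
\[
g=\tr(u'v')-\tr(u_1'v_1')
\]
belongs to $I\cap\fc^2$. We have $\tr(u'v')=n\varepsilon(u')\varepsilon(v')$
modulo $\fc^3$. In $Z_n$ we have $\tr(u)=\tr(u')=n\varepsilon(u')$, and similarly
for the other three words. So the quadratic part of $g$ is
\[
\frac1n\left(\tr(u)\tr(v)-\tr(u_1)\tr(v_1)\right)\in\Sym^2Z_n.
\]
The four factors are nonzero in $Z_n$ by Theorem \ref{NH}, and they have pairwise
different multidegrees. Hence $g$ is a nonzero element of $R_n$ of degree $2N$.
\end{proof}

\begin{corollary}\label{values}
Let $d\geq 2$.

{\rm (i)} $D(3,d)=12$ and $20\leq D(4,d)\leq 21$.

{\rm (ii)} $D(n,d)\leq n(n+1)(2n+1)/6$ for all $n\geq 3$.

{\rm (iii)} If, for a given $n$, the inequality $D(n,d)\leq n(n+1)$ holds for all
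$d$, then $N(n)=n(n+1)/2$, and the inequality is an equality for
$d\geq n(n+1)$.
\end{corollary}

\begin{proof}
The algebra $C_{1d}$ is a polynomial algebra, so $D(1,d)=0$. Theorem \ref{degree}
gives successively
\[
D(2,d)\leq 6,\quad D(3,d)\leq\max\{12,11\},\quad D(4,d)\leq\max\{20,21\}.
\]
The space $R_n$ for two variables is the sum of the multihomogeneous components
of $R_n$ for $d$ variables which involve $x_1,x_2$ only. Hence
$D(n,d)\geq D(n,2)$. Now (i) follows from $D(3,2)=12$ and $D(4,2)=20$, see
\cite{T, ADS, EGT}.

The bound in (ii) equals $1^2+\cdots+n^2$. It holds for $n=3,4$ by (i). For
$n\geq5$ it is at least $2n^2$, and it follows by induction from $N(n)\leq n^2$.
Statement (iii) follows from the lower bound in Theorem \ref{degree} and the
inequality $N(n)\geq n(n+1)/2$.
\end{proof}

\begin{corollary}\label{degreeT}
{\rm (i)} In Corollary \ref{finite} one may take $b=6$ for $n=3$, $b=12$ for
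$n=4$, and $b=\max\{n^2,(n-1)n(2n-1)/6\}$ for every $n$.

{\rm (ii)} The largest degree $D'(n,d)$ in a minimal system of defining relations
of $T_{nd}$, as an associative $K$-algebra, satisfies
\[
D(n-1,d)\leq D'(n,d)\leq\max\{N(n)+1,\,2N(n-1),\,D(n-1,d)\}.
\]
In particular, $D'(3,d)\leq7$ and $D'(4,d)=12$ for all $d\geq2$.
\end{corollary}

\begin{proof}
Part (i) follows from $D(1,d)=0$, $D(2,d)\leq 6$ and Corollary \ref{values}. For
the upper bound in (ii) we add the relations $[z_i,z_j]$ and $[z_i,x_j]$ to those
of Theorem \ref{overK}. For the lower bound, take any presentation of $T_{nd}$ on
the generators $x,z$, put $x=0$ and let the $z_i$ commute. By Corollary
\ref{count} (i) the result is a presentation of $C_{n-1,d}$.
\end{proof}

\section{Any number of $3\times 3$ matrices}

We write $\chi=\chi_3$. Explicitly,
\begin{align*}
\chi(a,b,c)={}&F(a,b,c)-\sum\bigl(\tr(a)\tr(b)-\tr(ab)\bigr)c\\
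&+\sum\tr(a)(bc+cb)-\sum(abc+acb),\\
F(a,b,c)={}&\tr(a)\tr(b)\tr(c)-\sum\tr(ab)\tr(c)+\tr(abc+acb),
\end{align*}
where the sums run over the three cyclic permutations of $a,b,c$. The constant
term of $\chi(a,b,c)$ is $F(a,b,c)$.

In the following list $a_i=x_{\sigma(i)}$ and $b_i=x_{\tau(i)}$. The symbol
$\mathcal A_k$ stands for $\sum_{\sigma\in S_k}\sign(\sigma)$, and
$\mathcal A_{k,k}$ stands for $\sum_{\sigma,\tau\in S_k}\sign(\sigma\tau)$. We
define
\begin{align*}
f_{(3)}&=\chi(x_1,x_1,x_1),&
f_{(2^2)}&=\mathcal A_{2,2}\,\chi(a_1,b_1,a_2b_2),\\
f_{(2,1^2)}&=\mathcal A_3\,\chi(x_1,a_1,a_2a_3),&
f_{(3,1^2)}&=\chi(x_1,x_1,s_3),\\
f_{(2^2,1)}&=\mathcal A_3\,\chi(s_2,a_1,a_2a_3),&
f_{(1^5)}&=\mathcal A_5\,\chi(a_1,a_2a_3,a_4a_5),\\
f_{(3^2)}&=\chi(s_2,s_2,s_2),&
f_{(3,1^3)}&=\chi(x_1,x_1,s_4),
\end{align*}
and three further elements
\begin{align*}
f_{(2,1^3)}&=\mathcal A_4\,\chi(x_1,a_1,a_2a_3a_4),\\
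f_{(2^3)}&=\mathcal A_{3,3}\bigl(\chi(a_1a_2,b_1b_2,b_3a_3)
-\chi(a_1a_2b_1,a_3,b_2b_3)\bigr),\\
f_{(2,1^4)}&=\mathcal A_5\bigl(\chi(x_1,a_1,a_2a_3a_4a_5)
-\chi(x_1,a_1a_2,a_3a_4a_5)\bigr).
\end{align*}
We use $f_\lambda$ only if $\lambda$ has at most $d$ parts. Each $f_\lambda$ is
obtained by alternating one set of variables $x_1,\ldots,x_k$ for each column of
length $k$ of $\lambda$. So, if nonzero, it is a highest weight vector and
generates a module $W(\lambda)\subset J_3$.

\begin{lemma}\label{constant}
For the first eight partitions $\lambda$, the element $\varepsilon(f_\lambda)$ is
a nonzero multiple of $\tr(w_\lambda)$ modulo $\fc^2$. For the last three,
$\varepsilon(f_\lambda)$ belongs to $I_2\cap\fc^2$ and is nonzero in $R_2$.
\end{lemma}

\begin{proof}
Modulo $\fc^2$ we have $F(a,b,c)=\tr(abc+acb)$. For $\lambda=(2^2)$ this gives
\[
2\tr(x_1^2x_2^2)-2\tr(x_1x_2x_1x_2)=-\tr(s_2^2).
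\]
In the other seven cases the two summands $abc$ and $acb$ are equal or differ by
an even permutation of the alternated variables, and we get $2\tr(w_\lambda)$.

For $\lambda=(2,1^3)$ the two summands differ by a cycle of length 4 and cancel.
For $\lambda=(2,1^4)$ each of the two terms gives $2\tr(x_1s_5)$. For
$\lambda=(2^3)$ the difference is
\[
\mathcal A_{3,3}\tr(a_1a_2b_3a_3b_1b_2-a_1a_2b_1a_3b_2b_3)=0,
\]
because $(b_3,b_1,b_2)$ is an even permutation of $(b_1,b_2,b_3)$. So in these
three cases $\varepsilon(f_\lambda)\in I_2\cap\fc^2$.

It remains to compute the quadratic parts. Let $q_{ij}$ and $t_{ijk}$ be the
classes of $\tr(x_ix_j)$ and $\tr(x_ix_jx_k)$ in $Z_2$. The $t_{ijk}$ are
skew-symmetric, and the $q_{ij}$, $i\leq j$, and $t_{ijk}$, $i<j<k$, are linearly
independent. Traces of length $\geq4$ vanish in $Z_2$. Hence only one product
from $-\sum\tr(ab)\tr(c)$ survives in each case, and we obtain
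\begin{align*}
\lambda&=(2,1^3):&
-\mathcal A_4\,q_{1\sigma(1)}t_{\sigma(2)\sigma(3)\sigma(4)}
&=-6q_{11}t_{234}+\cdots,\\
\lambda&=(2^3):&
\mathcal A_{3,3}\,t_{\sigma(1)\sigma(2)\tau(1)}t_{\sigma(3)\tau(2)\tau(3)}
&=12t_{123}^2,\\
\lambda&=(2,1^4):&
\mathcal A_5\,t_{1\sigma(1)\sigma(2)}t_{\sigma(3)\sigma(4)\sigma(5)}
&=24t_{123}t_{145}+\cdots,
\end{align*}
where the dots denote other monomials. All three are nonzero.
\end{proof}

Let $S$ be the symmetric algebra of the $GL_d$-module of generators of $C_{3d}$
from Proposition \ref{known} (i). We express every trace as a polynomial in these
generators, in a $GL_d$-equivariant way, which is possible by complete
reducibility. This gives a graded homomorphism $\cC\to S$ commuting with the maps
to $C_{3d}$, and allows us to regard the $f_\lambda$ as elements of
$S\langle x\rangle$.

\begin{theorem}\label{three}
For every $d\geq2$, bases of the $GL_d$-modules generated by the elements
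$f_\lambda$ form a minimal system of defining relations of the $S$-algebra
$T_{3d}$. The module of minimal relations is
\begin{gather*}
W(3)\oplus W(2^2)\oplus W(2,1^2)\oplus W(3,1^2)\oplus W(2^2,1)\oplus W(1^5)\\
\oplus\,W(2,1^3)\oplus W(3^2)\oplus W(3,1^3)\oplus W(2^3)\oplus W(2,1^4).
\end{gather*}
As a $K$-algebra, $T_{3d}$ is minimally generated by
\[
X_i,\quad\tr(X_i),\quad\tr(X_iX_j)\ (i\leq j),\quad\tr(X_iX_jX_k)\ (i<j<k).
\]
\end{theorem}

\begin{proof}
Let $I=\Ker(S\to C_{2d})$. Lemma \ref{relations} gives an exact sequence
\[
0\to R_2\to I/S^+I\to\Ker(Z_3\to Z_2)\to0.
\]
By Proposition \ref{known}, the last term is the sum of the modules $W(\lambda)$
for the first eight partitions. By Lemma \ref{constant}, the constant terms of
the corresponding $f_\lambda$ map to generators of these modules. By the same two
statements, $R_2=W(2,1^3)\oplus W(2^3)\oplus W(2,1^4)$, and the constant terms of
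the last three $f_\lambda$ generate its summands. Hence the constant terms of the
chosen bases form a basis of $I/S^+I$, and Theorem \ref{main} applies. The last
statement is a special case of Theorem \ref{overK}.
\end{proof}

For $d=2$ only $f_{(3)}$, $f_{(2^2)}$ and $f_{(3^2)}$ occur, and they give six
relations. Since $T_{32}$ is thus defined over $S$ in degree $\leq6$, the three
elements denoted by $f_3,f_4,f_5$ in the Gr\"obner basis of \cite{BD1}, of degree
12, 7 and 7, are consequences of the other eight. For $d=3$ we obtain 39
relations.

Theorems \ref{main} and \ref{overK} apply in the same way whenever a presentation
of $C_{n-1,d}$ is known. The algebra $C_{42}$ has 32 minimal generators
\cite{DS}. Hence $T_{42}$ has exactly $32-11+1=22$ minimal relations over the
polynomial algebra on these generators, and it is minimally generated by 13
elements as a $K$-algebra. Similarly, the presentations of $C_{33}$ in \cite{H}
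and of $C_{42}$ in \cite{EGT} lead to presentations of $T_{43}$ and $T_{52}$ with
51 and 34 minimal generators, respectively.

\end{document}
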